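\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\Z/2\Z}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Hodge-expressivity by duality]{Hodge-expressivity of moduli spaces of vector bundles by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14H60}
\keywords{Maximal real algebraic varieties, Hodge numbers, moduli of vector bundles, equivariant cohomology}

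\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brugall\'e and Schaffhauser that, over a maximal real curve, the moduli spaces of vector bundles of coprime rank and degree are Hodge-expressive, with or without fixed determinant. The proof uses no formula for the Hodge numbers or for the Betti numbers of the real locus. The Atiyah--Bott generators yield inequalities between these two sets of numbers, and Poincar\'e and Serre duality turn the inequalities into equalities. We also prove the converse, including the case of fixed determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
The antiholomorphic involution of a real algebraic variety $X$ is always called $\tau$, and $\R X$ is its fixed locus. The same notation is used for any space with an involution. A \emph{Real} vector bundle is a complex vector bundle with an antilinear involution covering $\tau$. When no coefficients are indicated, homology and cohomology are taken over $\ZZ$. We put
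\[
P_t(Y)\ =\ \sum_{i} b_i(Y)\,t^i\qquad\mbox{and}\qquad H_{(x,y)}(X)\ =\ \sum_{p,q}h^{p,q}(X)\,x^py^q ,
\]
where $b_i(Y)=\dim H^i(Y)$.

\section{Introduction}

\subsection{Maximality and Hodge-expressivity}
A real algebraic variety $X$ satisfies the Smith--Thom inequality $P_1(\R X)\leq P_1(X)$, and it is called \emph{maximal} if the two sides agree. For a non-singular projective curve of genus $g$, this means that the real locus consists of $g+1$ circles. Maximality concerns only the sum of the Betti numbers of $\R X$. The following notion, taken from \cite{BS22}, prescribes each of them.

\begin{defi}
Let $X$ be a non-singular real projective variety. One calls $X$ \emph{Hodge-expressive} when $H^*(X;\Z)$ has no torsion and
\[
P_t(\R X)\ =\ H_{(t,1)}(X),
\]
that is, $b_p(\R X)=\sum_q h^{p,q}(X)$ for every $p$.
\end{defi}

Taking $t=1$ shows that such a variety is maximal.

\subsection{Moduli spaces of vector bundles on a maximal curve}
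Let $\sC$ be a connected non-singular real projective curve of genus $g\geq1$, and let $r\geq 1$ and $d$ be coprime integers. Stable bundles of rank $r$ and degree $d$ on $\sC$ are parameterized by a non-singular projective variety $\M_\sC(r,d)$, with real structure $V\mapsto\overline{\tau^*V}$. For a real line bundle $\Lambda$ of degree $d$, those with determinant $\Lambda$ form a non-singular real subvariety $\M_\sC(r,\Lambda)$. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Brugall\'e--Schaffhauser {\cite[Theorem 1.2]{BS22}}]\label{thm:main}
If $\sC$ is maximal, then $\M_\sC(r,d)$ and $\M_\sC(r,\Lambda)$ are Hodge-expressive.
\end{thm}

The proof in \cite{BS22} matches two recursions over Harder--Narasimhan types. One is the formula of Earl and Kirwan \cite{EK00} for the Hodge polynomial. The other is the formula of Liu and Schaffhauser \cite{LS13} for $P_t(\R\M_\sC(r,d))$, which rests on a real version of Yang--Mills theory (see also \cite{Ba14}). The case of fixed determinant needs a further theorem of Baird \cite{Ba17} on the real locus, and torsion-freeness is quoted from Atiyah and Bott \cite{AB83}.

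Later, Fu \cite{Fu25} found a short proof of the weaker statement that $\M_\sC(r,d)$ is maximal, by lifting the Atiyah--Bott generators to equivariant cohomology. For Higgs bundles, Baird \cite{Ba25} obtained Hodge-expressivity by specializing a formula for the class of the moduli space in a Grothendieck ring. That method again begins with a full computation, and it also needs the real Betti numbers of all symmetric powers of $\sC$.

\medskip
We start from Fu's idea and show how to extract the individual Betti numbers from it. Let $X$ be either of the two moduli spaces. We give each Atiyah--Bott generator a \emph{weight}, choose a basis of $H^*(X)$ made of monomials in the generators, and make three observations.
\begin{itemize}
\item The basis has $\sum_q h^{p,q}(X)$ elements of weight $p$. The reason is that the real structure and the Hodge decomposition each split $H_1(\sC;\C)$ into two Lagrangians, and the symplectic group takes one splitting to the other.
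\item By localization, the basis gives rise to a basis of $H^*(\R X)$, in which a monomial of weight $p$ becomes a sum of classes of degree at least $p$.
\item By duality, the weights and the degrees of $H^*(\R X)$ have the same average $\frac12\dim X$. So the inequalities are equalities.
\end{itemize}
Both moduli spaces are treated at once, and the computations of \cite{EK00,LS13,Ba14,Ba17} are not used. Apart from standard topology and the standard construction of moduli spaces, the one input is Theorem~\ref{thm:AB} below, due to Atiyah and Bott. It involves neither real structures nor Hodge numbers.

\medskip
The same generators give the converse.

\begin{prop}\label{prop:converse}
Suppose that $\sC$ has a real point but is not maximal. Then $\M_\sC(r,d)$ is not maximal. If $g,r\geq2$, then $\M_\sC(r,\Lambda)$ is not maximal either.
\end{prop}

The first assertion is \cite[Proposition 1.3]{BS22}, see also \cite{Fu25}. The second was left as a question in \cite{BS22}.

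\subsection{Outline of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:complements} contains the proof of Proposition~\ref{prop:converse} and indicates where our tools come from.

\section{Hodge-expressivity of the moduli spaces}\label{sec:proof}

After disposing of genus one, we prove a general criterion in Section~\ref{sec:criterion} and recall the generators in Section~\ref{sec:prelim}. The two hypotheses of the criterion are checked in Sections~\ref{sec:hodge} and~\ref{sec:real}.

\subsection{The case $g=1$}\label{sec:g=1}
Here $\det:\M_\sC(r,d)\to\Pic^d(\sC)$ is an isomorphism \cite{Tu93}, and it commutes with the real structures. A real point of $\sC$ identifies $\Pic^d(\sC)$ with $\sC$ over $\R$. Thus $\M_\sC(r,\Lambda)$ is a real point and $\M_\sC(r,d)\simeq\sC$. If $\sC$ is maximal, then $P_t(\R\sC)=2+2t=H_{(t,1)}(\sC)$. This settles Theorem~\ref{thm:main} and Proposition~\ref{prop:converse} in genus one, and we assume $g\geq2$ in what follows.

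\subsection{A criterion}\label{sec:criterion}
Let $G=\{1,\tau\}$. For a space $Y$ with an involution, let $Y_G=Y\times_GEG$ and $H^*_G(Y)=H^*(Y_G)$. This is an algebra over $H^*(BG)=(\ZZ)[u]$, where $u=w_1(L)$ and $L$ is the real line bundle given by the sign representation. Restricting to the fixed locus and then setting $u=1$ defines a ring homomorphism
\[
\rho:\ H^*_G(Y)\longrightarrow H^*_G(\R Y)=H^*(\R Y)[u]\longrightarrow H^*(\R Y).
\]
We say that a class $m\in H^j(Y)$ has \emph{level at least $p$} if it is the restriction to $Y\subset Y_G$ of a class $\widetilde m\in H^j_G(Y)$ such that $\rho(\widetilde m)\in H^{\geq p}(\R Y)$. A product of classes of levels at least $p$ and $p'$ has level at least $p+p'$.

\begin{prop}\label{prop:criterion}
Let $X$ be a non-singular real projective variety of pure dimension $n$. Let $m_1,\dots,m_N$ be a homogeneous basis of $H^*(X)$ and let $p_1,\dots,p_N$ be integers such that
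\begin{enumerate}
\item[(a)] $\sum_k t^{p_k}=H_{(t,1)}(X)$;
\item[(b)] $m_k$ has level at least $p_k$ for every $k$.
\end{enumerate}
Then $P_t(\R X)=H_{(t,1)}(X)$.
\end{prop}

\begin{proof}
Choose lifts $\widetilde m_k$ as in (b). By the Leray--Hirsch theorem, they form a basis of $H^*_G(X)$ over $(\ZZ)[u]$. Borel's localization theorem \cite[Chapter III]{tD87} states that the restriction $H^*_G(X)\to H^*(\R X)[u]$ becomes an isomorphism when $u$ is inverted. It is therefore an isomorphism modulo $u-1$, so the classes $\rho(\widetilde m_k)$ form a basis of $H^*(\R X)$.

Express these classes in a homogeneous basis $v_1,\dots,v_N$ of $H^*(\R X)$. The resulting matrix is invertible, so some term in the expansion of its determinant is non-zero. Hence we can renumber the $v_k$ so that $v_k$ occurs in $\rho(\widetilde m_k)$ for every $k$. Then
\[
\deg v_k\ \geq\ p_k\qquad\mbox{for every }k.
\]
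Now $\R X$ is a closed manifold of pure dimension $n$. By Poincar\'e duality, the list $(\deg v_k)$ is symmetric about $n/2$. By (a) and Serre duality $h^{p,q}=h^{n-p,n-q}$, so is the list $(p_k)$. Both lists thus have sum $nN/2$. It follows that $\deg v_k=p_k$ for every $k$.
\end{proof}

\subsection{Preliminaries}\label{sec:prelim}
From here on, $X$ is either $\M_\sC(r,d)$ or $\M_\sC(r,\Lambda)$. In this subsection we only need $\sC$ to have a real point $x_0$. Tensoring by a power of $\mathcal O(x_0)$ is a real isomorphism of moduli spaces, so we may assume that $r(2g-2)<d\leq r(2g-1)$. Our stable bundles then have no $H^1$, and they have $\chi=d-r(g-1)$ independent sections.

We use the usual normalization of the universal bundle. Fix integers $k,l$ with $kr+l\chi=1$. For a family $\sE$ of these bundles on $T\times\sC$, let $\sE_x$ be its restriction to $T\times\{x\}$, and let $\pi$ be the projection to $T$. Call the family \emph{normalized} if it is equipped with a trivialization of the line bundle
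\[
(\det\sE_{x_0})^{\otimes k}\otimes(\det\pi_*\sE)^{\otimes l}.
\]
The automorphisms of a stable bundle are scalars, and they act on this line with weight one. So any family can be normalized by tensoring it with a line bundle from $T$, and two normalized families with the same classifying map are uniquely isomorphic. The universal families, which exist \'etale locally \cite[Sections 4.3 and 4.6]{HL10}, therefore glue to a normalized universal bundle $\sE$ on $\M_\sC(r,d)\times\sC$.

The conjugate $\overline{(\tau\times\tau)^*\sE}$ is also a normalized universal bundle. By uniqueness, $\tau\times\tau$ has an antilinear lift to $\sE$ respecting the normalization, and the square of this lift is the identity. Hence $\sE$, $\sE_{x_0}$ and $\pi_*\sE$ are Real vector bundles.

Restrict $\sE$ to $X\times\sC$. Using the slant product with $\gamma\in H_1(\sC;\Z)$, define for $i\geq1$ the classes
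\begin{equation}\label{eq:gens}
a_i=c_i(\sE_{x_0}),\qquad e_i=c_i(\pi_*\sE),\qquad \psi_i(\gamma)=c_i(\sE)/\gamma
\end{equation}
in $H^*(X;\Z)$. Their degrees are $2i$, $2i$ and $2i-1$.

\begin{thm}[Atiyah--Bott {\cite[Section 9]{AB83}}]\label{thm:AB}\leavevmode
\begin{enumerate}
\item The integral cohomology groups of $\M_\sC(r,d)$ and $\M_\sC(r,\Lambda)$ are torsion-free.
\item The total Betti number of $\M_\sC(r,d)$ is $2^{2g}$ times that of $\M_\sC(r,\Lambda)$.
\item The classes \eqref{eq:gens} generate the ring $H^*(\M_\sC(r,d);\Z)$.
\end{enumerate}
\end{thm}

Part (3) is \cite[Theorem 9.11]{AB83}. It follows that, \emph{for both choices of $X$ and any field $K$, the classes \eqref{eq:gens} generate the algebra $H^*(X;K)$}. Indeed, $\det$ is a fiber bundle over the torus $\Pic^d(\sC)$, which has a decomposition into $2^{2g}$ cells with $\Lambda$ as the only vertex. By (1) and (2), the page $E_1$ of the corresponding spectral sequence already has the dimension of $H^*(\M_\sC(r,d);K)$. So $E_1=E_\infty$, and the restriction to $E_1^{0,*}=H^*(\M_\sC(r,\Lambda);K)$ is onto.

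\subsection{Hodge numbers of $X$}\label{sec:hodge}
Assume now that $\sC$ is maximal, with real circles $\alpha_0,\dots,\alpha_g$. The surface $\sC/\tau$ has $g+1$ boundary components and Euler characteristic $1-g$, so it is a sphere with $g+1$ holes. In this surface, join $\alpha_0$ to $\alpha_1,\dots,\alpha_g$ by disjoint arcs. Their preimages in $\sC$ are disjoint circles $\beta_1,\dots,\beta_g$, on each of which $\tau$ acts as a reflection. Suitably oriented, the $\alpha_j$ and $\beta_j$ with $1\leq j\leq g$ form a symplectic basis of $H_1(\sC;\Z)$.

By the \emph{generators} we shall mean the following classes, with the following \emph{weights}:
\[
\begin{array}{c|cccc}
\mbox{generator}&\ a_i\ &\ e_i\ &\ \psi_i(\alpha_j)\ &\ \psi_i(\beta_j)\\ \hline
\mbox{weight}&i&i&i-1&i
\end{array}
\]
The weight of a monomial in the generators is the sum of the weights of its factors.

\begin{lem}\label{lem:hodge}
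There is an automorphism of the algebra $H^*(X;\C)$ which, for every $p$, sends the monomials of weight $p$ into $\bigoplus_qH^{p,q}(X)$.
\end{lem}

\begin{proof}
Extend $\psi_i$ linearly to $H_1(\sC;\C)$, and let $\Sp$ be the symplectic group of this space. We first show that, for every $s\in\Sp$, the substitution
\begin{equation}\label{eq:subst}
a_i\mapsto a_i,\qquad e_i\mapsto e_i,\qquad \psi_i(\gamma)\mapsto\psi_i(s\gamma)
\end{equation}
defines an automorphism of $H^*(X;\C)$.

View $(\sC,x_0)$ as a fiber of the universal curve $\mathcal C\to B$, where $B$ is a component of the moduli space of pointed curves with a level $3$ structure. The monodromy group on $H_1(\sC;\Z)$ is the group $\Gamma$ of integral symplectic transformations congruent to the identity modulo $3$. Let $\M\to B$ be the relative moduli space of stable bundles \cite[Theorem 4.3.7]{HL10}. The maps $\M\to B$ and $\det:\M\to\Pic^d(\mathcal C/B)$ are smooth and projective, and $X$ is a fiber of one of them. Since $\Pic^d(\mathcal C/B)\to B$ has connected fibers, in both cases each $s\in\Gamma$ is the monodromy of a loop in the base.

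The construction of $\sE$ in Section~\ref{sec:prelim} applies unchanged to $\M\times_B\mathcal C$. Transport along the loop thus gives diffeomorphisms $f$ of $X$ and $h$ of $\sC$, with $h_*=s$, such that $f^*$ fixes $a_i$ and $e_i$, and $(f\times h)^*$ fixes $c_i(\sE)$. So $(f^{-1})^*$ realizes \eqref{eq:subst} for $s\in\Gamma$.

The condition that \eqref{eq:subst} preserve a given relation among the generators is polynomial in $s$. Moreover $\Gamma$ is Zariski dense in $\Sp$: it contains the cubes of the integral transvections, so its closure contains all complex transvections, which generate $\Sp$. Hence \eqref{eq:subst} preserves all relations for every $s\in\Sp$. The endomorphism it defines has all the generators in its image, so it is an automorphism.

Let $A,A'\subset H_1(\sC;\C)$ be the annihilators of $H^{0,1}(\sC)$ and $H^{1,0}(\sC)$ respectively. They are complementary Lagrangians, so some $s\in\Sp$ sends all the $\alpha_j$ into $A$ and all the $\beta_j$ into $A'$. The classes $a_i$, $e_i$ and $c_i(\sE)$ are Chern classes of holomorphic bundles, so they have type $(i,i)$. By the K\"unneth formula, $\psi_i(s\alpha_j)$ then has type $(i-1,i)$ and $\psi_i(s\beta_j)$ has type $(i,i-1)$. For this $s$, the automorphism \eqref{eq:subst} has the required property on generators, hence on monomials.
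\end{proof}

Choose monomials $m_1,\dots,m_N$ whose reductions modulo $2$ form a basis of $H^*(X)$, and let $p_k$ be the weight of $m_k$. As $H^*(X;\Z)$ is torsion-free, they also form a basis of $H^*(X;\C)$. By Lemma~\ref{lem:hodge}, at most $\sum_qh^{p,q}(X)$ of them have weight $p$. These bounds add up to $N$, so each is attained:
\begin{equation}\label{eq:count}
\sum_{k=1}^N t^{p_k}\ =\ H_{(t,1)}(X).
\end{equation}

\subsection{Betti numbers of $\R X$}\label{sec:real}
It remains to compare weights with levels.

\begin{lem}\label{lem:real}
The reduction modulo $2$ of each generator has level at least its weight.
\end{lem}

\begin{proof}
\emph{Chern classes.} Let $F$ be a Real vector bundle of rank $k$ on a manifold with involution $Y$. It induces a real vector bundle $F_G$ of rank $2k$ on $Y_G$. Let $\widetilde c_i(F)$ be the component of degree $2i$ of $(1+u)^{i-k}\,w(F_G)$, where $w$ is the total Stiefel--Whitney class. Its restriction to $Y$ is $w_{2i}(F)$, which is $c_i(F)$ modulo $2$.

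Over $\R Y\times BG$ we have $F_G=\R F\oplus(\R F\otimes L)$. If $z_1,\dots,z_k$ are the Stiefel--Whitney roots of $\R F$, then $(1+u)^{i-k}\,w(F_G)$ restricts there to
\[
(1+u)^{i-k}\prod_{\nu=1}^k\big(1+u+z_\nu(z_\nu+u)\big)\ =\ \sum_{j}(1+u)^{i-j}\,\sigma_j,
\]
where $\sigma_j$ is the $j^{\mathrm{th}}$ elementary symmetric function of the $z_\nu(z_\nu+u)$. The terms with $j<i$ lie in degrees at most $i+j<2i$, and those with $j>i$ lie in degrees at least $2j>2i$. So $\widetilde c_i(F)$ restricts to $\sigma_i$, and therefore
\begin{equation}\label{eq:chern}
\rho\big(\widetilde c_i(F)\big)\ \in\ H^{\geq i}(\R Y).
\end{equation}
This proves the lemma for $a_i$ and $e_i$.

\smallskip
\emph{Odd classes.} Let $\gamma$ be one of the invariant circles $\alpha_j,\beta_j$, and put $c=\widetilde c_i(\sE|_{X\times\gamma})$. Integrating $c$ along the fibers of the circle bundle $(X\times\gamma)_G\to X_G$ gives a lift $\widetilde\psi\in H^{2i-1}_G(X)$ of $\psi_i(\gamma)$.

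If $\gamma=\alpha_j$, then $\tau$ acts trivially on $\gamma$. Hence $\R(X\times\gamma)=\R X\times\gamma$ and $\rho(\widetilde\psi)=\rho(c)/\gamma$. By \eqref{eq:chern}, this class lies in $H^{\geq i-1}(\R X)$.

If $\gamma=\beta_j$, identify $(\gamma,\tau)$ with the unit circle and complex conjugation, and let $x,x'$ be its two fixed points. The imaginary part defines a section of $L$ over $(X\times\gamma)_G$ which vanishes transversally along $X_G\times\{x,x'\}$. So $u$ is the class dual to this locus, and the projection formula gives
\[
u\,\widetilde\psi\ =\ \widetilde c_i(\sE_x)+\widetilde c_i(\sE_{x'}).
\]
Since $\rho(u)=1$, it follows from \eqref{eq:chern} that $\rho(\widetilde\psi)\in H^{\geq i}(\R X)$.
\end{proof}

By Lemma~\ref{lem:real}, the reduction of each monomial $m_k$ has level at least $p_k$. Together with \eqref{eq:count}, this gives both hypotheses of Proposition~\ref{prop:criterion}, so $P_t(\R X)=H_{(t,1)}(X)$. As $H^*(X;\Z)$ is torsion-free, Theorem~\ref{thm:main} is proved.\qed

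\section{A few complements}\label{sec:complements}

\subsection{Non-maximal curves}
We prove Proposition~\ref{prop:converse} for $g\geq2$, using two classical facts. First, $\tau$ acts trivially on the mod $2$ cohomology of a maximal variety (see \cite[Section 2.2]{Fu25}). Second, if $\R\sC\neq\emptyset$, then $1+\tau_*$ has rank $g+1-b_0(\R\sC)$ on $H_1(\sC)$ \cite{GH81}. Under our hypotheses, $\tau$ therefore acts non-trivially on $H_1(\sC)$. Since $\sE$ is Real, the maps $\psi_i:H_1(\sC)\to H^{2i-1}(X)$ commute with $\tau$. So it suffices to show that one of them is injective.

For $X=\M_\sC(r,d)$, the bundle $\det\sE$ is the pull-back of a Poincar\'e bundle, up to a line bundle from $X$. Thus $\psi_1$ is the standard isomorphism $H_1(\sC)\simeq H^1(\Pic^d(\sC))$ followed by $\det^*$. It is injective because $\det$ is a fiber bundle with connected fibers.

For $X=\M_\sC(r,\Lambda)$, the same description shows that $\psi_1=0$. As the classes \eqref{eq:gens} generate $H^*(X)$, the map $\psi_2:H_1(\sC)\to H^3(X)$ is onto. When $g,r\geq2$, the group $H^3(X;\Z)$ has rank $2g$ \cite{NR75}. Since there is no torsion, $b_3(X)=2g$ and $\psi_2$ is bijective.\qed

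\subsection{Sources of the argument}
The idea of lifting the Atiyah--Bott generators to $H^*_G(X)$ is due to Fu \cite{Fu25}. The filtration by levels is a form of Kalinin's filtration, for which see \cite{DIK00}. The lowest-degree term of $\rho$ also underlies the conjugation spaces of \cite{HHP05}. The classes $\widetilde c_i$ are the mod $2$ version of Kahn's equivariant Chern classes \cite{Ka87}, and their restriction to the fixed locus is well known. Generators for the cohomology of the stack of Real bundles are studied by other methods in \cite{DN26}.

On the complex side, the Hodge types of the K\"unneth components of $c_i(\sE)$ appear in \cite{EK00}. The action of the symplectic group is a familiar tool, see \cite{Th92}, and our construction of it by monodromy and Zariski density follows \cite[Proposition 2.1]{BM06}. The passage to fixed determinant in Section~\ref{sec:prelim} is a variant of an argument given for rank two in \cite[Section 2.3]{SS17}.

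What this note adds is the weight attached to the basis $(\alpha_j,\beta_j)$, its comparison with both Hodge types and levels, and the duality argument of Proposition~\ref{prop:criterion}. Together they replace the computation of the two polynomials in Theorem~\ref{thm:main}.

\end{document}
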